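# A short proof of the rank one spectral correspondence at exceptional parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arends and Hilgert described the Γ-invariant distribution vectors of the rank one spherical principal series at exceptional parameters, using minimal $K$-type Poisson transforms. We give one short proof for all four families of groups. Its core is a Casimir inequality showing that a certain $K$-type occurs only once. The proof also sharpens the theorem: their infinite systems of differential equations can be replaced by one first-order equation, or by one Laplace eigenvalue equation.

## 1. Previous results and what is new

On a compact rank one locally symmetric space, the first-band Ruelle–Pollicott resonant states of the geodesic flow are the Γ-invariant distribution vectors of the spherical principal series [GHW2]. For generic parameters, the scalar Poisson transform identifies them with Laplace eigenfunctions [FF, DFG, GHW2].

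The remaining, *exceptional*, parameters were treated for surfaces in [FF, GHW1], and in all other cases by Arends and Hilgert [AH]; see also the survey [Hi]. Theirs is the only proof I know. It uses two methods.

- For $\mathrm{SO}_0(n,1)$, and for $\mathrm{SU}(n,1)$ with $n\ge3$ away from the first exceptional parameter, the image of the Poisson transform is the kernel of a first-order system. This rests on the computation of the $K$-types of that kernel by Davis–Gilbert–Kunze [DGK] and Meaney [Me].
- For all exceptional parameters of $\mathrm{SU}(n,1)$, $\mathrm{Sp}(n,1)$ and $F_4$, the image is described by an infinite recursive system. The proof develops a Fourier characterization of the principal series, computes its constants case by case, and sums the resulting series.

This paper contributes two things.

1. **A uniform proof.** Beyond textbook facts, it quotes only the classical decomposition of spherical harmonics under $K$. It needs neither method above, nor the Casselman–Wallach theorem, nor the decomposition of $L^2(\Gamma\backslash G)$. The new argument is §4. The classical facts about the socle, which [AH] quotes from [JW, J], are reproved in §3.
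2. **A stronger statement.** The first-order system suffices for every group and every exceptional parameter, and its solution space is an eigenspace of the Bochner Laplacian. To my knowledge this is new in the cases where [AH] needs the infinite system.

## 2. Statement

Let $G=KAN$ be a connected simple Lie group of real rank one with finite centre, let $M=Z_K(A)$, and let Γ be a cocompact discrete subgroup. Write $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak p_0$, and drop the subscript for complexifications. As in [AH, §6], assume $\mathfrak g_0\ne\mathfrak{so}(2,1)$. Surfaces are covered by the final remark.

Let $H\in\mathfrak a_0$ satisfy $\alpha(H)=1$ for the simple restricted root α, and identify $\mu\in\mathfrak a^*$ with $\mu(H)$. Scale the inner product $-\kappa(X,\theta Y)$ so that $|H|=1$. Let $\mathfrak p_\alpha,\mathfrak p_{2\alpha}\subset\mathfrak p_0$ be the eigenspaces of $(\operatorname{ad}H)^2$ for the eigenvalues $1,4$. Call their dimensions $p,q$, so that $\rho=p/2+q$. We identify $K/M$ with the unit sphere $\mathbb S\subset\mathfrak p_0$.

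The principal series $\pi_\mu$ is left translation on right $MN$-invariant functions satisfying $f(g\exp tH)=e^{(\mu-\rho)t}f(g)$. We realize it on $\mathbb S$. Its $K$-finite vectors form the $(\mathfrak g,K)$-module $I_\mu$, and its distribution vectors form $H_\mu^{-\infty}=\mathcal D'(\mathbb S)$. The bilinear pairing $(f,\varphi)=\int_{\mathbb S}f\varphi$, for the invariant probability measure, is invariant under $\pi_\mu\times\pi_{-\mu}$.

### Spherical harmonics

If $q=0$, let $Y_{a,0}$ be the space of harmonic homogeneous polynomials of degree $a$ on $\mathfrak p_0$.

If $q>0$, the subspaces $F=\operatorname{Ad}(k)(\mathfrak a_0\oplus\mathfrak p_{2\alpha})$ are the complex, quaternionic or octonionic lines. They cut $\mathbb S$ in the Hopf fibres. Let $Y_{a,b}$ consist of the harmonic homogeneous polynomials of degree $a+b$ whose restriction to each $F$ has the form

- $c\,w^a\bar w^b$, if $q=1$;
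- $|w|^{2b}\eta(w)$ with η harmonic and homogeneous of degree $a-b$, if $q=3,7$.

**Quoted fact** ([JW, §3], [J, §3]; see also [STV]). *The space $L^2(\mathbb S)$ is the orthogonal sum of the $Y_{a,b}$, with indices as in the table. They are irreducible and pairwise inequivalent under $K$, with highest weights $a\gamma_1+b\gamma_2$.*

| $\mathfrak g_0$ | $(p,q)$ | indices | $\gamma_1$ | $\gamma_2$ |
|---|---|---|---|---|
| $\mathfrak{so}(n,1)$, $n\ge3$ | $(n-1,0)$ | $a\ge0,\ b=0$ | $e_1$ | none |
| $\mathfrak{su}(n,1)$, $n\ge2$ | $(2n-2,1)$ | $a,b\ge0$ | $e_{n+1}-e_n$ | $e_1-e_{n+1}$ |
| $\mathfrak{sp}(n,1)$, $n\ge2$ | $(4n-4,3)$ | $a\ge b\ge0$ | $e_1+e_{n+1}$ | $e_2-e_{n+1}$ |
| $\mathfrak f_{4(-20)}$ | $(8,7)$ | $a\ge b\ge0$ | $\frac12(1,1,1,1)$ | $\frac12(1,-1,-1,-1)$ |

We write $\delta=(a,b)$, and $\operatorname{pr}_\delta$ for the projection onto $Y_\delta$. Two indices are *neighbours*, joined by an *edge*, if they differ by $\pm(1,0)$ or $\pm(0,1)$. For $F_4$, our $Y_{a,b}$ is the $V_{a+b,a-b}$ of [AH].

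### The theorem

The exceptional parameters are the zeros of Harish-Chandra's $\mathbf e$-function. They are the numbers $\mu=-\lambda$ below, where $\ell\in\mathbb N_0$. Put $m=\ell+1$ and
$$
\begin{array}{llll}
q=0:&\lambda=\rho+\ell,&\Sigma=\{\delta:a\ge m\},&\delta_0=(m,0);\\
q>0:&\lambda=\frac p2+1+2\ell,\quad&\Sigma=\{\delta:a,b\ge m\},\quad&\delta_0=(m,m).
\end{array}
$$
Define
$$
\tau=Y_{\delta_0},\qquad S=\bigoplus_{\delta\in\Sigma}Y_\delta\subset I_{-\lambda},\qquad J=\bigoplus_{\delta\notin\Sigma}Y_\delta\subset I_\lambda .
$$
These spaces are stable under complex conjugation. Hence the pairing is nondegenerate on τ, and $J$ is the annihilator of $S$. The space $S^{-\infty}$ of distribution vectors of $S$ consists of the distributions annihilating $J$.

Let $\mathcal E$ be the space of smooth maps $u:\Gamma\backslash G\to\tau$ with $u(gk)=k^{-1}u(g)$. The Poisson transform is
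$$
Pf(g)=\operatorname{pr}_{\delta_0}\big(\pi_\mu(g^{-1})f\big).
$$
(In [AH] it is divided by $\dim\tau$, which changes nothing below.)

For an orthonormal basis $(X_i)$ of $\mathfrak p_0$, acting by right derivatives, put $\nabla u=\sum_iX_i\otimes X_iu$. The $K$-module $\mathfrak p$ is irreducible with highest weight $\gamma_1$, except when $q=1$. In that case it has two mutually dual summands, with highest weights $\gamma_1,\gamma_2$.

Let Λ be the highest weight of τ. Let $W\subset\mathfrak p\otimes\tau$ be the *Cartan product*: the constituent of highest weight $\Lambda+\gamma_1$, together with that of highest weight $\Lambda+\gamma_2$ if $q=1$. Thus $W$ is isomorphic to the sum of the $Y_\delta$ over the upper neighbours of $\delta_0$. Set
$$
Du=\operatorname{pr}_{W^\perp}\nabla u .
$$
This is the generalized Cauchy–Riemann operator of Stein and Weiss [SW].

**Theorem.** *Let $\mu=-\lambda$ be exceptional.*

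**(a)** *The socle of $I_\mu$ is $S$. It is irreducible and unitarizable, and τ is its unique minimal $K$-type.*

**(b)** *We have ${}^\Gamma H_\mu^{-\infty}={}^\Gamma S^{-\infty}$, and $P$ maps this space isomorphically onto $\{u\in\mathcal E:Du=0\}$.*

**(c)** *This image is the solution space of the systems in [AH, Theorems 6.1, 6.3, 6.5, 6.7, 6.9], recalled in §5.*

**(d)** *It is also the kernel of $\nabla^*\nabla-(q+1)(\lambda+\rho)$ on $\mathcal E$, and this operator is nonnegative.*

Parts (a)–(c) contain all five spectral correspondence theorems of [AH].

## 3. The principal series

The results of this section are due to Johnson and Wallach [JW, J]. We prove them with the spectrum generating operator of Branson, Ólafsson and Ørsted [BÓØ].

Let Δ be the nonnegative Laplacian of $\mathbb S$, and $\Delta_F$ that of the Hopf fibres, with $\Delta_F=0$ if $q=0$. On $Y_{a,b}$ they act by $(a+b)(a+b+p+q-1)$ and, if $q>0$, by $(a-b)(a-b+q-1)$. Let $L_\delta$ be the eigenvalue of $L=\Delta+\Delta_F$ on $Y_\delta$.

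For $X\in\mathfrak p_0$, let $\omega_X(y)=\langle X,y\rangle$. Define $\omega_X^{\delta'\delta}:Y_\delta\to Y_{\delta'}$ by $\varphi\mapsto\operatorname{pr}_{\delta'}(\omega_X\varphi)$.

**Lemma 1.** *The map $\omega_X^{\delta'\delta}$ is nonzero for some $X$ if and only if $\delta,\delta'$ are neighbours. For every parameter $s$,*
$$
\operatorname{pr}_{\delta'}\pi_s(X)|_{Y_\delta}=\big(\tfrac12(L_{\delta'}-L_\delta)-s\big)\,\omega_X^{\delta'\delta}.\tag{1}
$$

*Proof.* If $h$ is harmonic and homogeneous of degree $d$ on $\mathbb R^r$, $r\ge3$, then on the unit sphere
$$
\omega_Xh=h^++(2d+r-2)^{-1}\partial_Xh,
$$
with $h^+$ harmonic of degree $d+1$. If $X,h\ne0$ then $h^+\ne0$, because the irreducible polynomial $|y|^2$ divides neither $\omega_X$ nor $h$.

Apply this to $\mathbb S$ and to the fibres, using Fourier series when the fibres are circles. It shows that $\omega_X$ changes $a+b$ by $\pm1$ and, if $q>0$, changes $a-b$ by $\pm1$. So only neighbours occur.

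For the converse, by taking adjoints it suffices to show that the derivatives $\partial_Xh$ of a nonzero $h\in Y_{a,b}$ reach each lower neighbour. This is clear if $q=0$. Otherwise restrict to a line $F$ on which $h\ne0$, and take $0\ne X\in F$. For $q=1$, differentiate $w^a\bar w^b$. For $q=3,7$, on the fibre we have
$$
\partial_X(|w|^{2b}\eta)=2b\,\eta^++\Big(1+\frac{2b}{2(a-b)+q-1}\Big)\partial_X\eta .
$$
The first term comes from $Y_{a,b-1}$ and is nonzero if $b>0$. The second comes from $Y_{a-1,b}$ and is nonzero for some $X$ if $a>b$.

To prove (1), complete $H$ to an orthonormal basis by vectors $X_j$ in $\mathfrak p_\alpha$ or $\mathfrak p_{2\alpha}$, and put $\alpha_j=1$ or $2$ accordingly. Let $Z_j=[H,X_j]/\alpha_j\in\mathfrak k_0$. Then $X_j+Z_j\in\mathfrak n_0$ and $[Z_j,H]=-\alpha_jX_j$. At the point $H\in\mathbb S$ we therefore have
$$
\pi_s(H)f=(\rho-s)f,\qquad \pi_s(X_j)f=-\pi_s(Z_j)f=-\alpha_j\,df(X_j).
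$$
By $K$-equivariance, everywhere on $\mathbb S$,
$$
\pi_s(X)f=(\rho-s)\omega_Xf-\operatorname{grad}\omega_X\cdot\operatorname{grad}f-\operatorname{grad}_F\omega_X\cdot\operatorname{grad}_Ff .
$$
Since $L\omega_X=(p+2q)\omega_X=2\rho\,\omega_X$, the product rule turns this into $\pi_s(X)=\frac12[L,\omega_X]-s\,\omega_X$, which gives (1). ∎

Give each upward edge $\delta\to\delta'$ the *label* $x=\frac12(L_{\delta'}-L_\delta)$. The factor in (1) is then $x-s$ going up and $-(x+s)$ going down. The labels are
$$
x=\begin{cases}\rho+a&\text{for }a\to a+1,\ q=0,\\ \rho+2a&\text{for }a\to a+1,\ q>0,\\ \frac p2+1+2b&\text{for }b\to b+1.\end{cases}
$$
We read off two properties.

- Every edge with exactly one end in Σ has its upper end there, and has label λ. (For $q=3,7$ such edges change only $b$.)
- An edge inside Σ that raises a coordinate from $\ell+k$ to $\ell+k+1$ has $x-\lambda\ge k\ge1$.

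**Lemma 2.** *Part (a) of the theorem holds. Moreover, $J$ is a submodule of $I_\lambda$, and τ generates $I_\lambda$. Every invariant Hermitian form $h$ on $Q=I_\lambda/J$ satisfies*
$$
|h(\varphi,\varphi)|\le c\,\|\varphi\|^2_{H^{2\lambda}(\mathbb S)}\qquad(\varphi\in I_\lambda)\tag{2}
$$
*for some constant $c$, where the norm is the Sobolev norm.*

*Proof.* Submodules are sums of spaces $Y_\delta$. By Lemma 1, such a sum is a submodule exactly when its index set is closed under all steps with nonzero factor.

In $I_{-\lambda}$, the only steps with zero factor are the downward steps with label λ. So $S$ is a submodule. From any index one can move up into Σ, and then anywhere within Σ. Thus every nonzero submodule contains $S$, so $S$ is irreducible and is the socle. Taking annihilators, $J$ is a submodule containing every proper submodule of $I_\lambda$. Hence τ generates $I_\lambda$.

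The highest weights of the $K$-types of $S$ are $\Lambda+\nu$, where $\nu=a\gamma_1+b\gamma_2$ is dominant and $\langle\Lambda,\nu\rangle\ge0$. With $\rho_c$ the half-sum of the positive roots of $\mathfrak k$, we get $|\Lambda+\nu+2\rho_c|^2\ge|\Lambda+2\rho_c|^2+|\nu|^2$. So τ is the unique minimal $K$-type.

A $K$-invariant Hermitian form is a multiple $h_\delta$ of the $L^2$ product on each $Y_\delta$. For real $s$, Lemma 1 shows that it is $\pi_s$-invariant exactly when $h_{\delta'}(x-s)=h_\delta(x+s)$ on all upward edges. Define positive weights on Σ by
$$
w_{\delta_0}=1,\qquad w_{\delta'}=\frac{x+\lambda}{x-\lambda}\,w_\delta .
$$
This is consistent because a label depends only on the coordinate being raised. The weights $1/w_\delta$ make $S$ unitary, and every invariant form on $Q$ has weights proportional to $w_\delta$.

Finally,
$$
\frac{x+\lambda}{x-\lambda}\le1+\frac{2\lambda}k\le\Big(\frac{k+1}k\Big)^{2\lambda}.
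$$
Telescoping in each coordinate gives $w_{a,b}\le(a+b)^{4\lambda}$, which proves (2). ∎

## 4. Proof of the correspondence

Let $C=-\sum Z^2$ be the Casimir element of $\mathfrak k$, where $Z$ runs over an orthonormal basis of $\mathfrak k_0$. It is nonnegative in every unitary representation of $K$. On $\mathfrak p\otimes\tau$,
$$
C=C_{\mathfrak p}+C_\tau+2B,\qquad B=-\sum_Z\operatorname{ad}(Z)\otimes\tau(Z),
$$
where $C_{\mathfrak p}$ and $C_\tau$ are scalars. In a tensor product of two irreducible representations, the Casimir is strictly largest on the Cartan product. Therefore
$$
B=\beta\ \text{ on }W,\qquad B<\beta\ \text{ on }W^\perp,\qquad\beta=\langle\Lambda,\gamma_1\rangle>0.\tag{3}
$$
The table shows that $\beta>0$, and that $\langle\Lambda,\gamma_2\rangle=\beta$ when $q=1$.

Call a $K$-map $j$ from τ to a $(\mathfrak g,K)$-module a *CR map* if $X\otimes v\mapsto Xj(v)$ vanishes on $W^\perp$. We need two examples.

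- **The inclusion $\tau\to Q$ is CR.** By Lemma 1, $\mathfrak p\tau\subset Q$ lies in the sum of the upper neighbours of τ. By (3), none of these occurs in $W^\perp$.
- **Solutions give CR maps.** For $u\in\mathcal E$, define the $K$-map $j_u:\tau\to C^\infty(\Gamma\backslash G)$ by $j_u(v)=(u(\cdot),v)$. Then $Xj_u(v)=(\nabla u,X\otimes v)$. Since $B$ is symmetric for this bilinear pairing, $W=\ker(B-\beta)$ is the annihilator of $W^\perp=\operatorname{im}(B-\beta)$. Hence $j_u$ is CR if and only if $Du=0$.

The next lemma is the key step. Filtering by order is a standard device for first-order systems, as in [HP], and a multiplicity one property for real hyperbolic space appears in [DGK]. Here one inequality replaces the determination of the graded pieces.

**Lemma 3.** *If a $(\mathfrak g,K)$-module $V$ is generated by the image of a CR map $j$, then its τ-isotypic subspace is $j(\tau)$.*

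*Proof.* Put $V_0=j(\tau)$ and $V_k=V_{k-1}+\mathfrak pV_{k-1}$. These $K$-stable subspaces exhaust $V$. We show that τ does not occur in $V_k/V_{k-1}$ for $k\ge1$.

Consider the surjective $K$-map
$$
\mathfrak p^{\otimes k}\otimes\tau\to V_k/V_{k-1},\qquad X_1\otimes\dots\otimes X_k\otimes v\mapsto X_1\cdots X_k\,j(v).
$$
It is symmetric in the $X_i$, because $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. It vanishes on $\mathfrak p^{\otimes(k-1)}\otimes W^\perp$, because $j$ is CR. Let $R\cong V_k/V_{k-1}$ be the orthogonal complement of its kernel. The tensors in $R$ are then symmetric in the first $k$ factors and lie in $\mathfrak p^{\otimes(k-1)}\otimes W$.

Let $B_i$ denote $B$ acting on the $i$-th factor $\mathfrak p$ and on τ. On $R$ we have $B_k=\beta$, and by symmetry $B_i=\beta$ for every $i$. The Casimir of the whole tensor product is
$$
C=C_{\mathfrak p^{\otimes k}}\otimes1+C_\tau+2\sum_{i=1}^kB_i .
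$$
The first term is nonnegative, so $C\ge C_\tau+2k\beta>C_\tau$ on $R$. Thus $R$ contains no copy of τ. ∎

**Lemma 4.** *Let $U\subset C^\infty(\Gamma\backslash G)$ be a $(\mathfrak g,K)$-module generated by its τ-isotypic subspace. A submodule $U'\subset U$ containing no copy of τ is zero.*

*Proof.* Since $\Gamma\backslash G$ is compact, $U$ carries the invariant $L^2$ inner product. The orthogonal complement of $U'$ in $U$ is a submodule containing the τ-isotypic subspace, so it equals $U$. ∎

**Proof of (b).** We pass between invariant distributions and maps to $C^\infty(\Gamma\backslash G)$, as in the duality theorem of [GGP].

*Step 1: location in the socle, and injectivity.* For $f\in{}^\Gamma H_\mu^{-\infty}$, define a module map
$$
\Phi_f:I_\lambda\to C^\infty(\Gamma\backslash G),\qquad\Phi_f\varphi(g)=(f,\pi_\lambda(g)\varphi).
$$
Its restriction to τ is $j_{Pf}$. Since τ generates $I_\lambda$, Lemma 4 gives $\Phi_f(J)=0$. Evaluating at the identity shows that $f\in S^{-\infty}$.

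As $\Phi_f$ factors through $Q$, the map $j_{Pf}$ is CR, so $DPf=0$. If $Pf=0$, then $\Phi_f$ vanishes on τ, hence on $I_\lambda$, and so $f=0$.

*Step 2: a solution gives a module map.* Let $u\in\mathcal E$ satisfy $Du=0$. Then
$$
\tau\to Q\oplus C^\infty(\Gamma\backslash G),\qquad v\mapsto v\oplus j_u(v)
$$
is CR. Let $V$ be the module generated by its image. By Lemma 3, that image is the whole τ-isotypic subspace of $V$.

It follows that the kernel of the projection $V\to Q$ contains no copy of τ. This kernel is a submodule of the module generated by $j_u(\tau)$, so it vanishes by Lemma 4. The projection is onto, since τ generates $Q$.

Thus $V$ is the graph of a module map $Q\to C^\infty(\Gamma\backslash G)$ extending $j_u$. Let Φ be its pullback to $I_\lambda$.

*Step 3: the module map gives a distribution.* Apply (2) to the invariant form $\langle\Phi\varphi,\Phi\psi\rangle_{L^2}$. An element $\xi\in U(\mathfrak g)$ of degree $k$ acts on $\mathbb S$ by a differential operator of order at most $k$, so
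$$
\|\xi\Phi\varphi\|_{L^2}=\|\Phi\pi_\lambda(\xi)\varphi\|_{L^2}\le c_\xi\|\varphi\|_{H^{2\lambda+k}(\mathbb S)} .
$$
By Sobolev embedding on the compact manifold $\Gamma\backslash G$, the map Φ extends continuously to $C^\infty(\mathbb S)\to C^\infty(\Gamma\backslash G)$. The extension commutes with $K$ and $\mathfrak g$. It therefore commutes with all one-parameter subgroups, and so with $G$.

Define a distribution $f$ by $(f,\varphi)=\Phi\varphi(e)$. Then $(f,\pi_\lambda(g)\varphi)=\Phi\varphi(g)$. Taking $g\in\Gamma$ shows that $f$ is Γ-invariant. Taking $\varphi\in\tau$ shows that $Pf=u$. ∎

## 5. The systems of Arends and Hilgert: proof of (c)

The first-order systems in [AH, Theorems 6.1 and 6.3] require all components of $\nabla u$ to vanish, except those in $Y_{m+1,0}$, respectively $Y_{m+1,m}\oplus Y_{m,m+1}$. This is exactly $Du=0$.

Now let $q>0$. For neighbours $\delta,\delta'$, define
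$$
t_{\delta'\delta}:\mathfrak p\otimes Y_\delta\to Y_{\delta'},\qquad X\otimes\varphi\mapsto\omega_X^{\delta'\delta}\varphi .
$$
Let $D_\delta$ be the projection of ∇ onto the constituents of $\mathfrak p\otimes Y_\delta$ that have no nonzero $M$-fixed vector.

The systems in [AH, Theorems 6.5, 6.7, 6.9] concern sections $\psi_\delta$ with values in $Y_\delta$, where $\psi_{\delta_0}=u$ in our normalization and $\psi_\delta=0$ outside Σ. They read
$$
t_{\delta'\delta}\nabla\psi_\delta=c_{\delta'\delta}\,\psi_{\delta'},\qquad D_\delta\psi_\delta=0\qquad(\delta\in\Sigma,\ \delta'\text{ a neighbour of }\delta).\tag{4}
$$
The upward equations, first in $a$ along $b=m$ and then in $b$, define the $\psi_\delta$ recursively. The remaining equations are the conditions on $u$. The constants are
$$
c_{\delta'\delta}=\frac{\dim Y_\delta}{\dim Y_{\delta'}}\;t_{\delta'\delta}(p_\delta)(eM),\qquad p_\delta=(\mu+\rho)H\otimes\phi_\delta+\sum_jX_j\otimes Z_j\phi_\delta .
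$$
Here $\phi_\delta\in Y_\delta^M$ has $\phi_\delta(eM)=1$, and $X_j,Z_j$ are as in the proof of Lemma 1.

*The system (4) implies $Du=0$.* The weights of $\mathfrak p$ have multiplicity one. In the three cases they are $\pm(e_i-e_{n+1})$, $\pm e_i\pm e_{n+1}$ (with $i\le n$), and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Only $\pm\gamma_1,\pm\gamma_2$ lie in $\mathbb Z\gamma_1+\mathbb Z\gamma_2$.

The constituent of highest weight $\Lambda+\nu$ occurs in $\mathfrak p\otimes\tau$ at most as often as the weight ν occurs in $\mathfrak p$. Hence the constituents with $M$-fixed vectors are just the neighbours of τ, each occurring once. At $\delta=\delta_0$, (4) kills the components of $\nabla u$ in the lower neighbours and in the constituents without $M$-fixed vectors. So $Du=0$.

*Every $u=Pf$ with $f\in{}^\Gamma H_\mu^{-\infty}$ satisfies (4).* For any distribution $f$, put $f_\delta(g)=\operatorname{pr}_\delta\pi_\mu(g^{-1})f$. Differentiating and using (1) gives
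$$
\nabla f_\delta=\sum_{\delta'}\big(\tfrac12(L_{\delta'}-L_\delta)-\lambda\big)\,t_{\delta'\delta}^*f_{\delta'},
$$
where the sum runs over the neighbours of δ. By Schur's lemma, the $f_\delta$ satisfy the equations (4) with the constants
$$
c'_{\delta'\delta}=\big(\tfrac12(L_{\delta'}-L_\delta)-\lambda\big)\,t_{\delta'\delta}t_{\delta'\delta}^* .
$$
By Lemma 1, $t_{\delta'\delta}t^*_{\delta'\delta}$ is a positive scalar. So $c'_{\delta'\delta}>0$ on upward edges in Σ.

To identify these constants, take $f$ to be the Dirac mass at $eM$. It satisfies $\pi_\mu(\mathfrak n)f=0$, $\pi_\mu(H)f=-(\mu+\rho)f$ and $\operatorname{pr}_\delta f=(\dim Y_\delta)\phi_\delta$. Hence $\nabla f_\delta(e)=(\dim Y_\delta)p_\delta$. Applying $t_{\delta'\delta}$ and evaluating at $eM$ gives $c'=c$. In particular, the recursion is well defined.

For Γ-invariant $f$, Step 1 gives $f_\delta=0$ outside Σ. The recursion starting from $u=Pf$ therefore produces $\psi_\delta=f_\delta$, and (4) holds. Together with (b), this proves (c). ∎

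## 6. The eigenvalue equation: proof of (d)

We use the standard Weitzenböck formula for the conformal weight operator $B$, as in [Ga]. Let $(X_i)$ be an orthonormal basis of $\mathfrak p_0$, and let $w=\sum X_i\otimes w_i$. Then $\nabla^*w=-\sum X_iw_i$, and invariance of the Killing form gives $(Bw)_j=\sum_i\tau([X_i,X_j])w_i$. Since $Zu=-\tau(Z)u$ for $Z\in\mathfrak k$,
$$
\nabla^*B\nabla u=-\sum_{i,j}\tau([X_i,X_j])X_jX_iu=-\tfrac12\sum_{i,j}\tau([X_i,X_j])^2u .
$$
By Schur's lemma the last operator is a scalar, which we write as $\beta E$. Thus
$$
\nabla^*(\beta-B)\nabla=\beta(\nabla^*\nabla-E).\tag{5}
$$
Pair (5) with $u$ and integrate over $\Gamma\backslash G$. By (3), $\nabla^*\nabla-E$ is nonnegative and its kernel is $\ker D$.

It remains to compute $E$. Identity (5) is algebraic, so it holds on $(V\otimes\tau)^K\cong\operatorname{Hom}_K(\tau,V)$ for any $(\mathfrak g,K)$-module $V$. Apply it to the CR map $\tau\to Q$. The Casimir $\sum X_i^2+C$ of $\mathfrak g$ acts on $Q$ by $\lambda^2-\rho^2$, so $E=C_\tau+\rho^2-\lambda^2$.

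On $\mathbb S$ we have $C=\Delta+3\Delta_F$. Indeed, both operators are real, symmetric and zero on constants, and $[Z_j,H]=-\alpha_jX_j$ shows that their principal symbols agree. Let $d$ be the degree of τ, so $d=m$ if $q=0$ and $d=2m$ otherwise. Since $\Delta_F=0$ on τ,
$$
C_\tau=d(d+p+q-1),\qquad\lambda+\rho=d+p+q-1,\qquad\lambda-\rho=d-q-1 .
$$
Hence $E=(q+1)(\lambda+\rho)$. ∎

**Remark (surfaces).** For $\mathfrak{so}(2,1)$, take $G$ to be the full isometry group, so that $K=\mathrm O(2)$. The spaces $Y_{a,0}=\operatorname{span}\{e^{\pm ia\theta}\}$ are irreducible and inequivalent, and Lemma 1 holds with $q=0$. The operator $B$ has eigenvalues $\pm m$, so (3) holds with $W\cong Y_{m+1,0}$. The proofs of (b) and (d) then apply unchanged. On the identity component, $S$ splits into its positive and negative frequency parts, which are the two discrete series of [FF, GHW1].
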